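\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SMRD}{\textsc{SingMinReachDelete}}
\newcommand{\Ae}{A_{\mathrm{early}}}
\newcommand{\Al}{A_{\mathrm{late}}}
\newcommand{\Fe}{F_{\mathrm{early}}}
\newcommand{\Fl}{F_{\mathrm{late}}}
\newcommand{\problembox}[3]{\begin{framed}\noindent\textsc{#1}\par
\noindent\textbf{Input:} #2\par\noindent\textbf{Output:} #3\end{framed}}

\begin{document}
\begin{frontmatter}
\title{Minimising Reachability in Dense Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spreading process on a temporal graph can be contained by deleting edge appearances until its source reaches at most $r$ vertices. Enright, Hand, Larios-Jones and Meeks showed that finding a smallest such deletion is fixed-parameter tractable with respect to the temporal neighbourhood diversity $k$ together with the maximum number $\tau$ of appearances of an edge. They asked whether $\tau$ can be dropped, and whether $k$ can be replaced by temporal modular-width or temporal cliquewidth. We answer all of these questions. With respect to $k$ alone the problem is W[1]-hard, but it is polynomial-time solvable for each fixed $k$ and has a fixed-parameter approximation scheme. With respect to $k$ and $\tau$ we solve it in time $(k\tau)^{O(k)}$ plus a polynomial. When the temporal modular-width or temporal cliquewidth is at most $w\ge2$, the problem is polynomial-time solvable if $(w,\tau)=(2,1)$ and NP-hard for every other fixed pair. Adding the lifetime to either width gives a problem that is in XP, given a decomposition, and W[1]-hard.
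\end{abstract}
\end{frontmatter}

\section{Introduction}

An infection or a rumour can travel through a temporal graph only along paths whose edges are used in chronological order. One way to contain it is to cancel individual contacts. This leads to the problem \SMRD{}, in which we delete as few edge appearances as possible so that a given source reaches at most $r$ vertices. The problem is NP-hard even on graphs of lifetime two \cite{EHLM,EMMZ}, and it is W[1]-hard with respect to $r$ \cite{MRZ}. It is therefore natural to restrict the structure of the input.

Many of the parameters used for this purpose, such as those in \cite{VIM}, are small only for sparse temporal graphs. Enright, Hand, Larios-Jones and Meeks \cite{EHLM} introduced three that can also be small for dense ones (see \cite{Meeks} for a survey and \cite{EMM} for a recent application). From the most general to the most restrictive, they are as follows.
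\begin{itemize}
\item \emph{Temporal cliquewidth} (TCW) counts the labels needed to build the graph when all edges added between two labels receive the same times.
\item \emph{Temporal modular-width} (TMW) counts the parts needed to split the graph recursively so that all pairs of vertices between two parts are adjacent at the same times.
\item \emph{Temporal neighbourhood diversity} (TND) counts the classes of vertices that are interchangeable at all times.
\end{itemize}

Write $k$ for the TND and $\tau$ for the maximum number of appearances of an edge. It is proved in \cite{EHLM} that \SMRD{} is in FPT with respect to $k+\tau$. The algorithm solves up to $2^{k(k+1)\tau}$ integer quadratic programs, each with up to $k(k+1)\tau$ variables, and its dependence on the parameters is left unspecified. Its authors asked whether the problem is in FPT with respect to TND alone, or with respect to TMW or TCW. They conjectured that it is tractable for TND and intractable for TMW. To our knowledge these questions have remained open.

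We determine the complexity of the problem for each of the three parameters, taken alone, with $\tau$, or with the lifetime $\Lambda$ (see Table~\ref{tab}). Our results are the following.
\begin{itemize}
\item On graphs of TCW at most two with $\tau=1$ the problem is solvable in polynomial time. Given a construction, it is in XP with respect to TCW and $\Lambda$ (Section~\ref{sec:tcw}).
\item It is NP-hard, and W[1]-hard with respect to $\Lambda$, on graphs of TMW at most three with $\tau=1$, and on graphs of TMW at most two with $\tau\le2$ (Section~\ref{sec:tmw}).
\item It is solvable in time $(k\tau)^{O(k)}$ plus a polynomial. With no restriction on $\tau$, it is solvable in polynomial time for fixed $k$, and can be approximated within any factor $1+\varepsilon$ in fpt time (Section~\ref{sec:alg}).
\item It is W[1]-hard with respect to $k$ alone. Moreover, an exponent $o(k)$ in either of our exact algorithms would give a subexponential algorithm for \textsc{3-SAT} (Section~\ref{sec:hard}).
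\end{itemize}
Thus the second half of the conjecture is true. The first half is true if tractability means polynomial time for each fixed $k$, and false if it means membership of FPT, unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & alone & with $\tau$ & with $\Lambda$\\\hline
TCW & para-NP-hard & para-NP-hard & XP, W[1]-hard\\
TMW & para-NP-hard & para-NP-hard & XP, W[1]-hard\\
TND & XP, W[1]-hard & FPT & FPT
\end{tabular}
\caption{The complexity of \SMRD{}. Membership of FPT in the last two cells is due to \cite{EHLM}, and we improve the running time. The XP algorithm for TCW assumes that a construction is given.}\label{tab}
\end{table}

The rest of this section fixes notation and restates the problem in terms of arrival times. We then take the three parameters in turn, beginning each section with the formal definition.

\subsection{Notation and definitions}

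A \emph{temporal graph} $\G=(G,\lambda)$ has a set $V$ of $n$ vertices and assigns to each edge $uv$ a finite set $\lambda(uv)$ of positive integers, the times at which it is \emph{active}. We put $\lambda(uv)=\emptyset$ for non-edges. A pair $(uv,t)$ with $t\in\lambda(uv)$ is a \emph{time-edge}. The \emph{lifetime} $\Lambda$ is the largest time used, the \emph{temporality} $\tau$ is $\max_{uv}|\lambda(uv)|$, and $|\G|$ is $n$ plus the number of time-edges. After discarding unused times we may assume that $\Lambda\le|\G|$. To \emph{join} two disjoint sets at time $t$ is to make all pairs between them active at $t$.

As in \cite{EHLM}, the times along a \emph{temporal path} must strictly increase. A vertex \emph{reaches} itself and every vertex to which it has a temporal path. We follow \cite{Cygan} for parameterised complexity.

\problembox{SingMinReachDelete}{A temporal graph $\G$, a source $s\in V$ and an integer $r\in[n]$.}{The least number of time-edges whose deletion leaves $s$ reaching at most $r$ vertices.}

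Hardness statements refer to the decision version. Instead of choosing which time-edges to delete, we usually choose when each vertex is allowed to be reached.

\begin{definition}[Schedule]
A \emph{schedule} is a map $a:V\to\{0,\dots,\Lambda\}\cup\{\infty\}$ with $a(s)=0$. It \emph{cuts} the time-edge $(uv,t)$ if $t$ lies strictly between the values $a(u)$ and $a(v)$. Its \emph{cost} is the number of time-edges that it cuts. It is \emph{feasible} if at most $r$ vertices have finite value.
\end{definition}

\begin{lemma}\label{lem:schedule}
The optimum of \SMRD{} is the least cost of a feasible schedule. Some optimal schedule gives each $v\ne s$ either the value $\infty$ or a time at which an edge incident with $v$ is active.
\end{lemma}
\begin{proof}
Delete the time-edges cut by a feasible schedule $a$. By induction along the path, any remaining temporal path from $s$ that arrives at $v$ at time $t$ has $a(v)\le t$. Hence $s$ reaches only vertices of finite value.

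Conversely, make an optimal deletion and let $a(v)$ be the earliest arrival time at $v$ afterwards. This schedule is feasible and has the stated form. If a time-edge $(uv,t)$ survives and $a(u)<t$, then $a(v)\le t$. So every time-edge cut by $a$ has been deleted.
\end{proof}

Once the vertices that may be reached are fixed, what remains is a minimum cut problem, as in \cite{MRZ}.

\begin{lemma}\label{lem:cut}
Given a set $R\ni s$, a cheapest schedule among those with value $\infty$ outside $R$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Take nodes $(v,t)$ for $v\in V$ and $0\le t\le\Lambda$, with arcs of infinite capacity from $(v,t-1)$ to $(v,t)$. For each time-edge $(uv,t)$, add unit arcs from $(u,t-1)$ to $(v,t)$ and from $(v,t-1)$ to $(u,t)$. The source sides of finite cuts separating $(s,0)$ from $\{(v,\Lambda):v\notin R\}$ are exactly the sets $\{(v,t):a(v)\le t\}$ for the schedules $a$ in question. The capacity of such a cut is the cost of $a$.
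\end{proof}

\section{Complexity with respect to Temporal Cliquewidth}\label{sec:tcw}

We start with the most general parameter, and give two algorithms. The next section shows that the restrictions they impose are needed.

\begin{definition}[Temporal Cliquewidth \cite{EHLM}]
A \emph{$w$-construction} builds a temporal graph from single vertices with labels in $[w]$. It may take a disjoint union, rename one label as another, or join the vertices of one label to those of a different label at all times in some set. The \emph{temporal cliquewidth} is the least $w$ for which a $w$-construction exists.
\end{definition}

The first algorithm is a standard dynamic program.

\begin{theorem}\label{thm:xp}
Given a $w$-construction of $\G$, \SMRD{} can be solved in time $n^{O(w\Lambda)}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
Consider a node of the construction tree, and let $W$ be the set of vertices created below it. The \emph{profile} of the restriction of a schedule to $W$ records the number of vertices with each combination of current label and value. There are at most $(n+1)^{w(\Lambda+2)}$ profiles. For each one we compute the least number of cut time-edges of the final graph $\G$ with both ends in $W$.

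This number is zero at a leaf. A join changes nothing, and a renaming only merges entries of the profile. At a union node, if $u$ and $v$ lie on opposite sides then $\lambda(uv)$ depends only on their current labels. The profiles of the two sides therefore determine the number of cut time-edges between them, and we try all pairs of profiles. At the root we minimise over the profiles with at most $r$ finite values.
\end{proof}

For the second algorithm suppose that $\tau=1$. Write $\ell(uv)$ for the only time at which $uv$ is active, with $\ell(uv)=0$ for a non-edge.

\begin{lemma}\label{lem:split}
If $\G$ has TCW at most two and $\tau=1$, then every set $W$ of at least two vertices has a partition into two non-empty parts such that $\ell$ is constant on the pairs between them.
\end{lemma}
\begin{proof}
In a $2$-construction, take the lowest union node with all of $W$ below it. It divides $W$ into non-empty sides $W_1,W_2$ with no edges between them so far. Let $A$ and $B$ be the sets of vertices of $W$ with labels $1$ and $2$ at this node. Later operations add no edges inside $A$ or inside $B$, and treat all pairs between $A$ and $B$ alike. If none of them adds an edge between $A$ and $B$, take the partition $(W_1,W_2)$. Otherwise all pairs between $A$ and $B$ are active at a common time. This is their only time, so we may take $(A,B)$.
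\end{proof}

\begin{theorem}\label{thm:poly}
\SMRD{} is solvable in polynomial time on temporal graphs with TCW at most two and $\tau=1$.
\end{theorem}
\begin{proof}
For $U\subseteq V\setminus\{s\}$, let $\Gamma(U)$ be the set of neighbours $v$ of $s$ such that either $v\in U$, or $\ell(vu)>\ell(sv)$ for some $u\in U$. We claim that the least number of deletions preventing $s$ from reaching any vertex of $U$ is $|\Gamma(U)|$.

Take the path $s,v$ for each $v\in\Gamma(U)\cap U$, and a temporal path $s,v,u$ with $u\in U$ for each $v\in\Gamma(U)\setminus U$. These paths are edge-disjoint, which gives the lower bound.

For the upper bound, consider a temporal path $s,v_1,\dots,v_p$ with times $t_1<\dots<t_p$ and $v_p\in U$. By Lemma~\ref{lem:split}, $\ell$ takes at most two values on any triangle. Applying this to $v_1,v_j,v_{j+1}$ shows by induction that $\ell(v_1v_j)\in\{t_2,\dots,t_j\}$ for $j\ge2$. Hence $v_1\in\Gamma(U)$, and it suffices to delete the edges from $s$ to $\Gamma(U)$.

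It remains to minimise $|\Gamma(U)|$ subject to $|U|=n-r$. A partition as in Lemma~\ref{lem:split} can be found by testing, for each value of $\ell$, whether the pairs with other values form a disconnected graph on $W$. Recursing gives a binary tree with leaf set $V$. Write $V_z$ for the set of leaves below a node $z$, and $\ell_z$ for the value of $\ell$ between its two children.

Let $\mu$ be zero or a time. Define $f(z,\mu,p)$ to be the minimum, over $p$-element sets $U\subseteq V_z\setminus\{s\}$, of the number of neighbours $v\in V_z$ of $s$ such that
\[
v\in U\quad\text{or}\quad \ell(sv)<\max\bigl(\{\mu\}\cup\{\ell(vu):u\in U\}\bigr).
\]
These values are immediate at the leaves. If $z$ has children $z_1,z_2$, then
\[
f(z,\mu,p)=\min_{p_1+p_2=p}\bigl(f(z_1,\mu_1,p_1)+f(z_2,\mu_2,p_2)\bigr),
\]
where $\mu_i=\max(\mu,\ell_z)$ if $p_{3-i}>0$, and $\mu_i=\mu$ otherwise. The answer is $f(z,0,n-r)$ at the root $z$.
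\end{proof}

\section{Complexity with respect to Temporal Modular-width}\label{sec:tmw}

We next show that Theorems~\ref{thm:xp} and~\ref{thm:poly} reach the limits of tractability, even for the more restrictive of the two widths.

\begin{definition}[Temporal Modular-width \cite{EHLM}]
To \emph{substitute} $\G_1,\dots,\G_p$ into a temporal graph on $[p]$, take their disjoint union and join $\G_i$ to $\G_j$ at the times at which $ij$ is active. A temporal graph has \emph{temporal modular-width} at most $w$ if it can be built from single vertices by substitutions with at most $w$ operands.
\end{definition}

Here unions and joins count as substitutions with two operands. They are listed separately in \cite{EHLM}, which matters only for widths below two. It is shown there that the TCW is at most the TMW, and that an optimal modular decomposition, and hence a corresponding construction, can be computed in polynomial time. So Theorem~\ref{thm:xp} applies to TMW without a decomposition being supplied.

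\begin{theorem}\label{thm:tmw}
\SMRD{} is NP-hard, and W[1]-hard parameterised by the lifetime, on each of the following classes:
\begin{enumerate}
\item[(I)] temporal graphs with TMW at most three and $\tau=1$;
\item[(II)] temporal graphs with TMW at most two and $\tau\le2$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:poly}, this gives a dichotomy.

\begin{corollary}
Fix $w\ge2$ and $\tau\ge1$. On temporal graphs with TMW at most $w$ and temporality at most $\tau$, \SMRD{} is solvable in polynomial time if $(w,\tau)=(2,1)$, and is NP-hard otherwise. The same holds for TCW.
\end{corollary}

\subsection{Capped Selection}

We reduce from an auxiliary problem. For vectors $p_1,\dots,p_\nu$ and a set $S\subseteq[\nu]$, write $y_t(S)=\sum_{i\in S}p_i(t)$.

\problembox{Capped Selection}{Vectors $p_1,\dots,p_\nu\in\mathbb N_0^d$, a positive integer $h\le\nu$ with $h\ge(d+1)(\nu-h)$, a list of $m\ge1$ \emph{tests} $(t_j,c_j)\in[d]\times\mathbb N_0$, and $\gamma\in\mathbb N_0$. All numbers are in unary.}{Is there an $h$-element set $S\subseteq[\nu]$ with $\sum_{j=1}^m\min(c_j,y_{t_j}(S))\le\gamma$?}

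This is a concave minimisation problem in dimension $d$. Similar problems over zonotopes are shown to be W[1]-hard in \cite{Das,Froese}. We give a direct proof for the form that we need.

\begin{lemma}\label{lem:capped}
\textsc{Capped Selection} is NP-hard, and W[1]-hard parameterised by $d$.
\end{lemma}
\begin{proof}
We reduce from \textsc{Clique}. Let $H$ be a graph on $\{0,\dots,q-1\}$, and let $\kappa$ be the clique size sought, with $2\le\kappa\le q$. Put $\chi(y)=0$ if $y=u+qv$ for some adjacent $u$ and $v$, and $\chi(y)=1$ for all other integers $y$. Both $\varphi(y)=\chi(y)-y^2$ and $\psi(y)=-y^2$ are concave on $\mathbb Z$. For $x\in\{0,\dots,q-1\}^\kappa$, the number of pairs $i<j$ with $x_ix_j\notin E(H)$ is
\[
\sum_{i<j}\bigl(\varphi(x_i+qx_j)+\psi(x_i-qx_j)+2x_i^2+2q^2x_j^2\bigr).
\]
With $d=\kappa(\kappa-1)+1$, this has the form $\sum_{t<d}\varphi_t(L_t(x))+\sum_i w_ix_i^2$, where the $\varphi_t$ are concave, the $L_t$ are linear forms and the $w_i$ are positive integers.

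For $i\in[\kappa]$ and $l\in[q-1]$, create a vector of \emph{type} $i$,
\[
\bigl(L_1(e_i),\dots,L_{d-1}(e_i),\,w_i(2l-1)\bigr),
\]
where $e_i$ is the $i$th unit vector. Add $h=(d+1)\kappa(q-1)$ zero vectors, so that $h=(d+1)(\nu-h)$. If an $h$-element set $S$ contains $x_i$ vectors of each type $i$, then $y_t(S)=L_t(x)$ for $t<d$. Also $y_d(S)\ge\sum_iw_ix_i^2$, with equality when $S$ takes the first $x_i$ vectors of each type. Every $x$ arises in this way. So $H$ has a $\kappa$-clique if and only if some $S$ satisfies
\begin{equation}\label{eq:concave}
\sum_{t<d}\varphi_t(y_t(S))+y_d(S)\le0.
\end{equation}

Adding a constant to one coordinate of every vector shifts $y_t(S)$ by the same amount for all $h$-element sets $S$. After translating the $\varphi_t$, we may thus assume that the first $d-1$ coordinates are non-negative and that the corresponding sums lie in $\{0,\dots,R\}$, with $R$ polynomial in $q$. On this range,
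\[
\varphi_t(y)=\varphi_t(0)+\alpha_ty+\sum_{c=1}^{R-1}\omega_{t,c}\min(c,y),
\]
where $\alpha_t=\varphi_t(R)-\varphi_t(R-1)$ and $\omega_{t,c}=2\varphi_t(c)-\varphi_t(c-1)-\varphi_t(c+1)\ge0$.

Create $\omega_{t,c}$ copies of the test $(t,c)$. In each vector $p$, add $\sum_{t<d}\alpha_tp(t)$ and a large common constant to $p(d)$. Create one test $(d,c)$ with $c$ at least every possible value of $y_d(S)$. The sum of the tests now exceeds the left side of \eqref{eq:concave} by a constant, which we take as $\gamma$. A polynomially bounded choice of the common constant makes $\gamma$ and all last coordinates non-negative. The reduction runs in polynomial time, and $d$ depends only on $\kappa$.
\end{proof}

\subsection{The reduction}

Each vector will be represented by a gadget, and selecting it will mean leaving a small part of the gadget, its key, unreached. This forces the rest of the gadget to be reached late, and the numbers of vertices still unreached at successive times spell out the vector. Each test will be a single vertex that pays either for these late vertices or for a fixed number of early ones.

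\begin{proof}[Proof of Theorem~\ref{thm:tmw}]
Take an instance of \textsc{Capped Selection}. Let $B=1+\max_{i,t}p_i(t)$, and put $p_i(0)=p_i(d+1)=0$. Set
\[
g_j=hB(d+1-t_j),\qquad \hat c_j=g_j+c_j,\qquad \hat c_0=(\nu-h)B(d+1).
\]
The condition on $h$ gives $\hat c_0\le hB\le\hat c_j$, so we can order the tests to have $\hat c_0\le\hat c_1\le\dots\le\hat c_m$. Define
\begin{align*}
\beta&=(m+1)hB(d+1)+\textstyle\sum_jg_j+\gamma, & J&=2m+1,\\
K&=\nu J+\beta+m+1, & Y&=(\nu K+2m+\beta+2)^2.
\end{align*}
We use the times $\theta_t=2t+3$ for $t\in[d+1]$, $\rho_j=2t_j+4$ for $j\in[m]$, and $T=2d+6$. Note that $\theta_t>\rho_j$ exactly when $t>t_j$. A \emph{cluster} is a clique whose edges are active only at time $T+1$.

\emph{Gadgets.} Gadget $i\in[\nu]$ starts with a \emph{key}, consisting of $K$ isolated vertices. For $t=d+1,d,\dots,1$ in turn, we add a cluster $Z_{i,t}$ of size $(B+p_i(t-1)-p_i(t))Y$, called a \emph{block}, and join it at time $\theta_t$ to the part of the gadget already built. Every block has at least $Y$ vertices, and
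\begin{equation}\label{eq:tail}
\sum_{t'>t}|Z_{i,t'}|=\bigl(B(d+1-t)+p_i(t)\bigr)Y\qquad(0\le t\le d).
\end{equation}

\emph{Attaching.} Let $\mathcal M$ be a temporal graph, $A$ a set of new isolated vertices and $C$ a new cluster. We \emph{attach} $(A,C)$ to $\mathcal M$ at times $(t^-,t^+)$ in one of two ways, according to the class that we are aiming for:
\begin{enumerate}
\item[(I)] join $A$ to $C$ at time $t^-$, and join $A$ to $\mathcal M$ at time $t^+$;
\item[(II)] join $A$ to the disjoint union of $\mathcal M$ and $C$ at both times.
\end{enumerate}

\emph{The graph.} Start with the disjoint union of the gadgets, and proceed as follows.
\begin{enumerate}
\item For $j=1,\dots,m$, attach $(\{b_j\},C_j)$ at times $(4,\rho_j)$. We call $b_j$ a \emph{reader} and $C_j$ an \emph{anchor}. The anchor has size $\hat c_jY$ in version (I) and $(\hat c_j-\hat c_{j-1})Y$ in version (II). Empty anchors are omitted.
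\item Attach $(\Al,\Fl)$ at times $(2,T)$, where $|\Al|=\beta+1$ and $|\Fl|=(\beta+1)Y$.
\item Attach $(\Ae,\Fe)$ at times $(2,3)$, where $|\Ae|=m$ and $|\Fe|=(\beta+1)Y$.
\item Join a new source $s$ to all other vertices at time $1$.
\end{enumerate}
Set $r=n-hK$. The graph has polynomial size and lifetime $2d+7$. In version (I), every step is a substitution with at most three operands and every edge has one time. In version (II), every step is a union or a join and every edge has at most two times. By Lemmas~\ref{lem:schedule} and~\ref{lem:capped}, it suffices to show that we started from a yes-instance if and only if some feasible schedule costs less than $(\beta+1)Y$.

Call the vertices of the blocks and anchors \emph{counted}. Call $s$, the readers, and the vertices of the keys, $\Ae$ and $\Al$ \emph{small}. There are $\sqrt Y$ small vertices, so fewer than $Y$ time-edges have two small ends.

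Given an $h$-element set $S\subseteq[\nu]$ and a set $D\subseteq[m]$, define a charge for each counted vertex $v$ by
\[
\pi(v)=\begin{cases}
m+1+|\{j\notin D:\rho_j<\theta_t\}|&\text{if $v\in Z_{i,t}$ with $i\in S$,}\\
|\{j\in D:4\in\lambda(vb_j)\}|&\text{otherwise.}
\end{cases}
\]
In both versions, exactly $\hat c_jY$ counted vertices outside the gadgets of $S$ are adjacent to $b_j$ at time $4$. Combining this with \eqref{eq:tail}, the total charge is $\Psi(S,D)\,Y$, where
\[
\Psi(S,D)=(m+1)hB(d+1)+\sum_jg_j+\sum_{j\in D}c_j+\sum_{j\notin D}y_{t_j}(S).
\]
Thus $S$ is a solution if and only if $\Psi(S,D)\le\beta$ for some $D$.

\begin{claim}\label{cl:up}
For all $S$ and $D$, some feasible schedule costs less than $(\Psi(S,D)+1)Y$.
\end{claim}
\begin{proof}
For $i\in S$, give the key of gadget $i$ the value $\infty$ and give $Z_{i,t}$ the value $\theta_t$. Give $b_j$ the value $\rho_j$ if $j\in D$, and $4$ otherwise. Give $\Ae\cup\Al$ the value $2$ and all remaining vertices the value $0$. This schedule is feasible.

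No time-edge inside a gadget or cluster is cut, since either its ends have equal values or one end has its time as value. No time-edge between a vertex of value $0$ and $s$ is cut. Nor is one between a vertex of value $0$ and $\Ae\cup\Al$, other than at $s$, since its time is at least $2$. In particular nothing incident with $\Fe\cup\Fl$ is cut.

At a counted vertex of value $0$, the cut time-edges are therefore those at time $4$ to readers $b_j$ with $j\in D$. At a counted vertex of value $\theta_t$, they are the one to $s$, the $m$ to $\Ae$ at time $3$, and those at time $\rho_j<\theta_t$ to readers with $j\notin D$. So each counted vertex $v$ is incident with exactly $\pi(v)$ cut time-edges. All other cut time-edges have two small ends.
\end{proof}

This proves one direction. For the other, let $a$ be a feasible schedule of cost less than $(\beta+1)Y$.

\begin{claim}\label{cl:pin}
All vertices of $\Ae\cup\Al$ have value at most $2$, and all vertices of $\Fe\cup\Fl$ have finite value.
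\end{claim}
\begin{proof}
Let $(A,F)$ be either of the two attached pairs. Suppose that some $u\in A$ has $a(u)>2$, or that some $u\in F$ has $a(u)=\infty$. For each $v\in F$, either $a(v)\ge2$ and $(sv,1)$ is cut, or $a(v)\le1$ and a time-edge between $v$ and $u$ is cut. The cost is then at least $|F|=(\beta+1)Y$, a contradiction.
\end{proof}

\begin{claim}\label{cl:keys}
At least $h$ keys each contain at least $J$ vertices of value $\infty$.
\end{claim}
\begin{proof}
Let $W$ be a block or anchor, and let $u_W$ of its vertices have value $\infty$. If $v\in W$ has $a(v)>T$, then its $\beta+1$ time-edges to $\Al$ at time $T$ are cut. If $a(v)\le T$, then $u_W$ of its time-edges inside $W$ are cut. No time-edge is counted twice here, and $|W|\ge Y$. So the cost is at least $Y\sum_W\min(u_W,\beta+1)$, which forces $\sum_Wu_W\le\beta$.

At least $hK$ vertices have value $\infty$, and at most $m$ of them are readers. By Claim~\ref{cl:pin}, at least $hK-\beta-m$ of them lie in keys. If the claim failed, the keys would contain at most $(h-1)K+\nu J<hK-\beta-m$ of them.
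\end{proof}

Let $S$ index $h$ keys as in Claim~\ref{cl:keys}, and let $D=\{j:a(b_j)\ge\rho_j\}$.

\begin{claim}\label{cl:low}
Every counted vertex $v$ is incident with at least $\pi(v)$ cut time-edges whose other end is small.
\end{claim}
\begin{proof}
If $a(v)\ge4$, then by Claim~\ref{cl:pin} the $m+1$ time-edges from $v$ to $s$ at time $1$ and to $\Ae$ at time $3$ are cut.

Suppose that $v\in Z_{i,t}$ with $i\in S$. If $a(v)<\theta_t$, then at least $J\ge\pi(v)$ time-edges to the key are cut. Otherwise the $m+1$ time-edges above are cut, and so is $(vb_j,\rho_j)$ whenever $j\notin D$ and $\rho_j<\theta_t$.

For any other counted vertex we have $\pi(v)\le m$, so we may assume that $a(v)\le3$. Then every time-edge $(vb_j,4)$ with $j\in D$ is cut.
\end{proof}

By Claim~\ref{cl:low} the cost of $a$ is at least $\Psi(S,D)\,Y$. Hence $\Psi(S,D)\le\beta$, and $S$ is a solution.
\end{proof}

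\section{Complexity with respect to Temporal Neighbourhood Diversity}\label{sec:tnd}

We come to the most restrictive parameter. We first give three algorithms, and then show that the temporality cannot be dropped from the exact fpt-algorithm.

\begin{definition}[Temporal Neighbourhood Diversity \cite{EHLM}]
Vertices $u$ and $v$ are \emph{twins} if $\lambda(uw)=\lambda(vw)$ for all $w\notin\{u,v\}$. The \emph{temporal neighbourhood diversity} is the least number of classes in a partition of $V$ into sets of pairwise twins.
\end{definition}

An optimal partition can be computed in polynomial time \cite{EHLM}.

\subsection{Algorithms}\label{sec:alg}

\begin{theorem}\label{thm:alg}
On temporal graphs with TND $k$ and temporality $\tau$, \SMRD{} can be
\begin{enumerate}
\item[(a)] solved in time $(1+n/k)^k\,|\G|^{O(1)}$;
\item[(b)] solved in time $(k\tau)^{O(k)}+|\G|^{O(1)}$;
\item[(c)] approximated within a factor $1+\varepsilon$ in time $(k/\varepsilon)^{O(k)}|\G|^{O(1)}$, for any $\varepsilon\in(0,1]$.
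\end{enumerate}
\end{theorem}

Remove $s$ from its class. This leaves sets $X_1,\dots,X_k$ of sizes $n_1,\dots,n_k$, one of which may be empty, and we put $X_0=\{s\}$. All pairs between $X_i$ and $X_j$, or inside $X_i$ if $i=j$, are active at the same times. Let $c_{ij}(t,t')$ be the number of these times that lie strictly between $t$ and $t'$.

The algorithm in \cite{EHLM} divides every class into one subclass for each possible arrival time. The next lemma shows that one finite arrival time per class is enough.

\begin{lemma}\label{lem:sync}
There is an optimal schedule in which, for each $i\in[k]$, all vertices of $X_i$ with finite value have the same value, and this is a time at which some edge incident with $X_i$ is active.
\end{lemma}
\begin{proof}
Start with an optimal schedule $a$ as in Lemma~\ref{lem:schedule}. Let $Z$ be the set of vertices of $X_i$ with finite value. For $v\in Z$, the number of cut time-edges between $v$ and $V\setminus Z$ is $\phi(a(v))$, where the function $\phi$ does not depend on $v$ because the vertices of $Z$ are twins. Give all of $Z$ a value in $a(Z)$ that minimises $\phi$. The number of cut time-edges leaving $Z$ does not increase, and none is now cut inside $Z$. Repeat this for each class.
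\end{proof}

Suppose that $x_i$ vertices of $X_i$ have value $t_i$, and that the other $y_i=n_i-x_i$ have value $\infty$. This schedule is feasible when $\sum_ix_i\le r-1$, and its cost is
\begin{equation}\label{eq:F}
\begin{split}
F(x,t)={}&\sum_i\bigl(c_{0i}(0,t_i)x_i+c_{0i}(0,\infty)y_i\bigr)\\
&+\sum_{i<j}c_{ij}(t_i,t_j)x_ix_j+\sum_{i,j}c_{ij}(t_i,\infty)x_iy_j,
\end{split}
\end{equation}
where the indices range over $[k]$.

To minimise $F$ for fixed $t$, we use the gradient branching of Lokshtanov \cite{Lok}, with all gradient values guessed at once as in the work of Ari and Hildebrand \cite{AH}. The following lemma is a special case of their bound for totally unimodular constraints, and we include a short proof. It uses Kannan's theorem \cite{Kannan} that an integer linear program with $p$ variables and encoding length $L$ can be solved in time $p^{O(p)}L^{O(1)}$.

\begin{lemma}\label{lem:iqp}
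Let $f$ be a quadratic polynomial in $p$ variables with integer coefficients, whose Hessian $H$ has entries in $[-2\tau,0]$. Then $f$ can be minimised over the integer points with $0\le x_i\le n_i$ and $\sum_ix_i=b$ in time $(p\tau)^{O(p)}L^{O(1)}$, where $L$ is the encoding length.
\end{lemma}
\begin{proof}
Let $x^*$ be optimal and let $I=\{i:0<x^*_i<n_i\}$. For distinct $i,j\in I$, both points $x^*\pm(e_i-e_j)$ are feasible, so
\[
|\partial_if(x^*)-\partial_jf(x^*)|\le\tfrac12(H_{ii}+H_{jj})-H_{ij}\le2\tau.
\]
Guess $I$ and the coordinates of $x^*$ outside $I$. If $I\ne\emptyset$, fix $i_0\in I$ and also guess the integers $\delta_i=\partial_if(x^*)-\partial_{i_0}f(x^*)$ for $i\in I$. There are at most $3^p(4\tau+1)^p$ guesses.

Consider the feasible points $x$ that agree with $x^*$ outside $I$ and satisfy the linear equations $\partial_if(x)-\partial_{i_0}f(x)=\delta_i$ for $i\in I$. Each of them has $\sum_{i\in I}(x_i-x_i^*)=0$, so
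\[
f(x)-f(x^*)=\tfrac12\bigl(\nabla f(x)+\nabla f(x^*)\bigr)\cdot(x-x^*)=\sum_{i\in I}\delta_i(x_i-x^*_i).
\]
Minimising $\sum_{i\in I}\delta_ix_i$ over these points is an integer linear program, and for the correct guess it yields an optimum of $f$. We return the best point found over all guesses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(a) Permuting a class is an automorphism of $\G$ that fixes $s$. Hence the optimum in Lemma~\ref{lem:cut} depends only on the numbers $x_i=|R\cap X_i|$. We try one set $R$ for each vector $x$ with $\sum_ix_i\le r-1$. There are at most $\prod_i(n_i+1)\le(1+n/k)^k$ such vectors.

(b) By Lemma~\ref{lem:sync} we need only try at most $(k+1)\tau$ values for each $t_i$, taking $t_i=0$ if $X_i$ has no incident edges. For fixed $t$, the Hessian of $F$ in $x$ has entries
\[
H_{ii}=-2c_{ii}(t_i,\infty),\qquad H_{ij}=c_{ij}(t_i,t_j)-c_{ij}(t_i,\infty)-c_{ij}(t_j,\infty),
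\]
all of which lie in $[-2\tau,0]$. Add a slack variable $x_{k+1}\in\{0,\dots,r-1\}$ to make the coordinates sum to $r-1$, and apply Lemma~\ref{lem:iqp}. After polynomial preprocessing the total time is $(k\tau)^{O(k)}\log^{O(1)}n$. This is within the stated bound, since a product of two numbers is at most the sum of their squares.

(c) Run the algorithm from (a), but only on vectors in which each $y_i$ is zero or of the form $\min(n_i,\lfloor(1+\varepsilon)^l\rfloor)$ with $l\in\mathbb N_0$. Take an optimal pair $(x,t)$ and round each $y_i$ up to the next permitted value. This multiplies $y_i$ by at most $1+\varepsilon$ and does not increase $x_i$, so feasibility is preserved. Every term of \eqref{eq:F} has a non-negative coefficient and contains at most one factor $y_j$. The cost therefore grows by a factor of at most $1+\varepsilon$. We try $O(\varepsilon^{-1}\ln n)^k$ vectors, and $(\ln n)^k\le k!\,n$.
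\end{proof}

\subsection{Lower bounds}\label{sec:hard}

Herrmann \cite{Herrmann} recently proved that integer quadratic programming is W[1]-hard in the number of variables, using many linear constraints to describe a parabola. That result does not apply directly to \eqref{eq:F}, where the only constraints are bounds on the variables and on their sum. We also use a parabola, but its tangents are supplied by the possible arrival times of a single vertex. This lets us encode the following problem.

\problembox{List Linear System}{An integer matrix $A$ with $d$ columns, an integer vector $b$, an integer $D$ and sets $S_1,\dots,S_d\subseteq[D]$. All numbers are in unary.}{Is there an $x\in S_1\times\dots\times S_d$ with $Ax=b$?}

\begin{lemma}\label{lem:lls}
\textsc{List Linear System} reduces in polynomial time to \SMRD{} on temporal graphs with TND at most $2d+2$.
\end{lemma}
\begin{proof}
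Let $h_0=dD$ and $h_1=\dots=h_d=D$, and put $q=\sum_{j=0}^dh_j$. The graph has a source $s$, \emph{selectors} $z_1,\dots,z_d$, and classes $X_0,\dots,X_d$ with $|X_j|=2h_j$. We set $r=n-q$.

Extend the matrix $I+A^{\mathsf T}A$ by a zero row and column, indexed by $0$, and call the result $Q$. Let $W_{ij}=\max_{i',j'}|Q_{i'j'}|-Q_{ij}\ge0$. For $j\in[d]$ and $\sigma\in[D]$, let $\chi_j(\sigma)$ be $0$ if $\sigma\in S_j$ and $1$ otherwise, and let $g_j(\sigma)=\sigma^2+\chi_j(\sigma)$. This is increasing in $\sigma$. Put $l_0=0$ and $l_j=-(D+1)-2(A^{\mathsf T}b)_j$ for $j\in[d]$, and let $L=\max_j|l_j|$. Finally, define
\begin{gather*}
C=h^{\mathsf T}Wh+\sum_{j=0}^dl_jh_j+\sum_{j=1}^d\bigl(D(D-1)-g_j(1)\bigr)-\|b\|^2,\\
P=|C|+(q+1)L+1,\qquad\beta=Pq+C.
\end{gather*}
Time is divided into four consecutive phases.
\begin{enumerate}
\item For $0\le j\le d$, join $s$ to $X_j$ at $P+l_j$ different times.
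\item Choose times $\theta_1<\dots<\theta_D$ with gaps of $2D+2$. For $j\in[d]$, join $z_j$ to $X_j$ at each $\theta_\sigma$. For each $\sigma<D$, join $s$ to $z_j$ at $g_j(\sigma+1)-g_j(\sigma)$ times strictly between $\theta_\sigma$ and $\theta_{\sigma+1}$.
\item For $0\le i\le j\le d$, make all pairs between $X_i$ and $X_j$ (inside $X_i$, if $i=j$) active at the same $W_{ij}$ times.
\item Join $s$ to every selector at $\beta+1$ times.
\end{enumerate}
Each $X_j$ consists of twins, so the TND is at most $2d+2$. The graph has polynomial size. We show that the system has a solution if and only if some feasible schedule costs at most $\beta$.

Call a schedule \emph{normal} if exactly $q$ vertices of $\bigcup_jX_j$ have value $\infty$, the others have value $0$, and each selector $z_j$ has a value $\theta_{\sigma_j}$. Normal schedules are feasible.

\begin{claim}\label{cl:normal}
If some feasible schedule costs at most $\beta$, then so does some normal schedule.
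\end{claim}
\begin{proof}
By the fourth phase every selector has finite value, so at least $q$ vertices of $\bigcup_jX_j$ have value $\infty$. Any vertex of $\bigcup_jX_j$ whose value is later than the first phase has at least $P-L$ cut time-edges to $s$. As $(q+1)(P-L)>\beta$, there are exactly $q$ such vertices. Lowering the values of the others to $0$ cuts nothing new, since in the first phase they are adjacent only to $s$.

All neighbours of a selector now have value $0$ or $\infty$. If $a(z_j)<\theta_1$, raise it to $\theta_1$. This cuts nothing new, as $z_j$ has no earlier time-edges. Otherwise lower $a(z_j)$ to the largest $\theta_\sigma\le a(z_j)$. This cuts no new time-edge to a vertex of value $0$, and the cut time-edges to vertices of value $\infty$ are unchanged.
\end{proof}

In a normal schedule, write the number of vertices of $X_j$ with value $\infty$ as $h_j+x_j$, so that $\sum_{j=0}^dx_j=0$. We add up the cost phase by phase. The first phase contributes
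\[
\sum_{j=0}^d(P+l_j)(h_j+x_j)=Pq+\sum_{j=0}^dl_jh_j+\sum_{j=1}^dl_jx_j.
\]
In the second phase, $z_j$ contributes
\begin{multline*}
(\sigma_j-1)(D-x_j)+(D-\sigma_j)(D+x_j)+g_j(\sigma_j)-g_j(1)\\
=D(D-1)-g_j(1)+(D+1)x_j-2\sigma_jx_j+\sigma_j^2+\chi_j(\sigma_j).
\end{multline*}
The third phase contributes
\[
\sum_{i<j}W_{ij}(2h_ih_j-2x_ix_j)+\sum_iW_{ii}(h_i^2-x_i^2)=h^{\mathsf T}Wh-x^{\mathsf T}Wx,
\]
and $-x^{\mathsf T}Wx=x^{\mathsf T}Qx$ because the coordinates of $x$ sum to zero. The fourth phase contributes nothing. Writing $\bar x=(x_1,\dots,x_d)$, the total is
\[
\beta+\sum_{j=1}^d\bigl((x_j-\sigma_j)^2+\chi_j(\sigma_j)\bigr)+\|A\bar x-b\|^2.
\]
This is at most $\beta$ exactly when $x_j=\sigma_j\in S_j$ for all $j\in[d]$ and $A\bar x=b$. Conversely, every solution $\bar x$ arises from a normal schedule, since $|x_j|\le h_j$ for $j\in[d]$ and $x_0=-\sum_{j\ge1}x_j$ satisfies $|x_0|\le h_0$.
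\end{proof}

\begin{theorem}\label{thm:w1}
\SMRD{} is W[1]-hard parameterised by temporal neighbourhood diversity.
\end{theorem}
\begin{proof}
Let $H$ be a graph on $[q]$ in which we seek a clique of size $\kappa$. Take variables $x_1,\dots,x_\kappa$ with list $[q]$. For each $i<j$, take a variable $y_{ij}$ whose list contains $u+qv$ for every ordered pair $(u,v)$ of adjacent vertices, and impose $y_{ij}=x_i+qx_j$. The number $u+qv$ determines $u,v\in[q]$, so the system is solvable if and only if $H$ has a $\kappa$-clique. It has $\kappa+\binom\kappa2$ variables, and we apply Lemma~\ref{lem:lls}.
\end{proof}

This reduction spends one variable on each pair. When reducing from \textsc{3-SAT} we can avoid that loss, by using the Chinese remainder theorem to pack many comparisons into one equation.

\begin{theorem}\label{thm:sat}
Given a 3-CNF formula with $m$ clauses and an integer $\kappa\ge2$, an equivalent instance of the decision version of \SMRD{} with TND at most $4\kappa+2$ can be constructed in time $2^{O(m/\kappa+\kappa^2)}$.
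\end{theorem}
\begin{proof}
Divide the clauses into $\kappa$ groups of at most $\mu=\lceil m/\kappa\rceil$ clauses. If a variable occurs in the groups $i_1<\dots<i_p$, create a \emph{link} carrying this variable between each two consecutive groups in this list. The formula is satisfiable if and only if we can choose a satisfying assignment for each group so that the two ends of every link agree on its variable.

Each group meets at most $6\mu$ links. Let $w=\lceil6\mu/\kappa\rceil$. Divide the links between each two groups into ordered \emph{bundles} of size $w$, with at most one smaller bundle left over. A group meets at most $\kappa$ full bundles and $\kappa-1$ smaller ones. So we can greedily colour the bundles with $4\kappa$ colours in such a way that the bundles at each group have distinct colours. By Bertrand's postulate, for each colour $c\in[4\kappa]$ there is a prime $p_c$ with $2^{w+c-1}<p_c<2^{w+c}$. Their product $M$ satisfies
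\[
M\le2^{4\kappa(w+4\kappa)}=2^{O(m/\kappa+\kappa^2)}.
\]

Encode an assignment for group $i$ by the element of $[M]$ with the following residues. Its residue modulo $p_c$ has as binary digits the values assigned to the variables of the bundle of colour $c$ at $i$, and is zero if there is no such bundle. Let $S_i$ be the set of codes of satisfying assignments for group $i$. The formula is satisfiable if and only if there are $x_i\in S_i$ such that
\begin{equation}\label{eq:cong}
x_i\equiv x_j\pmod{p_c}\quad\text{whenever a bundle of colour $c$ joins $i$ and $j$.}
\end{equation}

Let $a_{ij}\in\{0,\dots,M-1\}$ be congruent to $1$ modulo $p_c$ if a bundle of colour $c$ joins $i$ and $j$, and to $0$ otherwise. For fixed $i$ and $c$, at most one $a_{ij}$ is non-zero modulo $p_c$. Hence \eqref{eq:cong} holds if and only if $M$ divides $\sum_ja_{ij}(x_i-x_j)$ for every $i$. This sum has absolute value less than $\kappa M^2$, so the condition can be written as
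\[
\sum_ja_{ij}(x_i-x_j)=M(y_i-\kappa M),\qquad y_i\in[2\kappa M].
\]
We have obtained an instance of \textsc{List Linear System} with $2\kappa$ variables. It can be written down in time $2^{O(m/\kappa+\kappa^2)}$, and Lemma~\ref{lem:lls} completes the proof.
\end{proof}

\begin{corollary}\label{cor:exp}
Let $k$ denote the TND of the input.
\begin{enumerate}
\item[(i)] If \SMRD{} is solvable in time $f(k)\,|\G|^{o(k)}$ for some function $f$, then for every $\delta>0$, \textsc{3-SAT} with $m$ clauses is solvable in time $O(2^{\delta m})$.
\item[(ii)] If it is solvable in time $|\G|^{O(k^{1-\eta})}$ for some $\eta\in(0,1)$, then \textsc{3-SAT} is solvable in time $2^{O(m^{1-\eta/3})}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:sat}, taking $\kappa$ to be a sufficiently large constant for (i) and $\kappa=\lceil m^{1/3}\rceil+1$ for (ii).
\end{proof}

As $\tau\le|\G|$, part (i) also covers running times $f(k)\tau^{o(k)}|\G|^{O(1)}$. The exponents in Theorem~\ref{thm:alg}(a) and (b) are therefore optimal up to constant factors under the Exponential Time Hypothesis \cite{IPZ}. A recent preprint \cite{Ring} announces algorithms with running time $2^{O(m/\sqrt{\log m})}$ for sparse formulas, which would refute that hypothesis and make (i) vacuous. Such a bound would not affect (ii), and none of our other results relies on the hypothesis.

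\section{Conclusion and Open Questions}

We have classified \SMRD{} with respect to temporal cliquewidth, temporal modular-width and temporal neighbourhood diversity, alone and in combination with the temporality or the lifetime. Unless $\mathrm{FPT}=\mathrm{W}[1]$, neither hypothesis of the fixed-parameter result in \cite{EHLM} can be relaxed in the ways proposed there. For every fixed temporality, the problem separates neighbourhood diversity from modular-width: it is in FPT for the former, and NP-hard for a constant value of the latter.

Some finer questions remain. Our lower bounds use large temporality, so they do not show that the factor $k^{O(k)}$ in Theorem~\ref{thm:alg}(b) is needed when $\tau$ is constant. Is there an algorithm with running time $2^{O(k)}|\G|^{O(1)}$ in that case? Theorem~\ref{thm:tmw} fixes the width and lets the lifetime grow, and we do not know whether the problem is in FPT with respect to TMW when the lifetime is fixed instead. It would also be interesting to know whether the approximation scheme extends to graphs of bounded temporal modular-width.

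\end{document}
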